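\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FC}{\mathfrak C}
\newcommand{\CL}{\mathcal L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title[IMC, orders and free subgroups]
{The Idempotent Measure Conjecture, invariant orders and free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

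\begin{document}

\begin{abstract}
By Pym's theorem, idempotent probability measures on locally compact groups are Haar measures of compact subgroups. The Idempotent Measure Conjecture predicts that, likewise, an idempotent fim Keisler measure on a type-definable group $G$ concentrates on its stabilizer.

We show, in an arbitrary theory, that a failure of this prediction produces a $G$-invariant type-definable acyclic relation with a chain along which elements of $G$ imitate every automorphism of $(\Q,<)$. The conjecture follows for every group satisfying a nontrivial law, and for all groups in theories which are NSOP$_n$ for some $n$ or $k$-dependent for some $k$. The known virtually solvable, NIP and NATP cases are also consequences.

Finally, we show that the automorphism-group form of the conjecture holds in every NSOP$_n$ theory and fails in every unstable NIP theory.
\end{abstract}

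\maketitle

\section{Introduction}

On a locally compact group, the only regular Borel probability measures with $\mu*\mu=\mu$ are the Haar measures of compact subgroups \cite{Pym}. Chernikov and Gannon \cite{CG} began the study of the same equation for Keisler measures on definable groups. Outside stable theories the measure must be restricted, and the accepted restriction is that it be a frequency interpretation measure, or \emph{fim} \cite{HPS,CGH}.

Let $G$ be a group type-definable in a monster model $\FC$ of a complete first-order theory $T$. A global fim idempotent $\mu$ on $G$ is called \emph{generically transitive} if it concentrates on the type-definable group
$$\stab_{\mathrm r}(\mu)=\{g\in G:\mu*\delta_g=\mu\}.$$
It is then the unique invariant measure on that group. Chernikov, Gannon and Krupi\'nski asked whether this always happens \cite[Problem~3.41]{CGK}. The positive answer is known as the Idempotent Measure Conjecture.

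Earlier results for measures are of two kinds. Some restrict the group and allow any theory: the conjecture holds for abelian groups \cite[Theorem~3.45]{CGK} and, by Hoffmann \cite{HofA}, for virtually solvable groups. Others restrict the theory: it holds in stable theories \cite[Theorem~5.8]{CG}, in NIP theories by Chernikov \cite{Che}, and in NATP theories by Hoffmann \cite{HofB}. We extend both kinds of result by one argument; see Corollary~\ref{cor:main}.

\begin{theorem}\label{thm:intro-main}
Every global fim idempotent measure on a type-definable group $G$ is generically transitive, provided that one of the following holds:
\begin{enumerate}[(i)]
\item $G(\FC)$ has no non-abelian free subgroup, for example because $G$ satisfies a nontrivial law;
\item $T$ is NSOP$_n$ for some $n\geq3$;
\item $T$ is $k$-dependent for some $k\geq1$;
\item $T$ is NATP.
\end{enumerate}
\end{theorem}

Case (i) puts no condition on $T$. Besides virtually solvable groups, it covers all groups of finite exponent and all $n$-Engel groups. Case (iii) for $k=1$ is the theorem of \cite{Che}, and case (iv) is the theorem of \cite{HofB} for classical logic; we reprove them along the way. The four conditions can also be mixed along a normal series (Corollary~\ref{cor:series}), which extends the main theorem of \cite{HofA}.

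All of this comes from a structure theorem for fim idempotents in arbitrary theories, proved in Section~\ref{sec:order}. The basic case is the one in which $H$ is trivial.

\begin{theorem}\label{thm:order}
Let $h:G\to H$ be a definable homomorphism of type-definable groups, and let $\mu$ be a global fim idempotent on $G$. Suppose that $h_*\mu$ is generically transitive and $\mu$ is not. Then there are
\begin{itemize}
\item a type-definable binary relation $\prec$ on $G^\omega$, which has no cycles and is invariant under the diagonal left action of $G$,
\item points $p_q\in G^\omega$ for $q\in\Q$, and
\item elements $g_e\in\ker h$ for $e\in\Aut(\Q,<)$,
\end{itemize}
such that, for all $q,r\in\Q$ and all $e$,
$$q<r\Rightarrow p_q\prec p_r,\qquad r<e(q)\Rightarrow p_r\prec g_ep_q,\qquad e(q)<r\Rightarrow g_ep_q\prec p_r.$$
\end{theorem}

In particular, some subgroup of $\ker h$ maps onto $\Aut(\Q,<)$. The relation $\prec$ is only type-definable. So we do not obtain the strict order property, or free subgroups in unsaturated models, and we do not assert the conjecture without hypotheses.

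The proof studies \emph{lines}: sequences of random elements of $G$ whose increments are independent samples of $\mu$. The main new tool concerns arbitrary fim measures. It says that a sample which is generic over one half of an indiscernible sequence is generic over all of it, provided the other half remains indiscernible (Theorem~\ref{thm:propagation}). This lets us glue overlapping lines. It follows that a closed path which is locally a line forces generic transitivity. In the absence of closed paths we obtain an order, and translating one part of a line relative to another realizes every interleaving of the two parts. The independence behind this last step was found by Chernikov \cite[Section~3]{Che} when $H$ is trivial. A uniform law of large numbers then carries the order from random elements back to $\FC$.

Gannon, Hoffmann and Krupi\'nski stated a version of the conjecture for automorphism groups \cite[Conjecture~(A)]{GHK}. They proved it in stable theories, and for types in rosy theories; see also \cite{HR}. It fails in dense linear orders \cite[Theorem~A.1]{HofA}. Our method gives the following (Theorem~\ref{thm:auto}).

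\begin{theorem}
Conjecture~(A) holds in every theory which is NSOP$_n$ for some $n\geq3$, in particular in every simple theory. An NIP theory satisfies Conjecture~(A) if and only if it is stable.
\end{theorem}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:propagation} proves the result on indiscernible sequences. Lines are studied in Section~\ref{sec:lines}. We prove Theorem~\ref{thm:order} in Section~\ref{sec:order} and draw its consequences in Section~\ref{sec:applications}. Appendix~\ref{sec:auto} treats automorphism groups.

\medskip
\noindent\textbf{Use of AI.} The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

Parameter sets, models and tuples are small, but tuples may be infinite. A type-definable set is identified with its set of $\FC$-points. The operations of a type-definable group, and definable homomorphisms between such groups, are restrictions of definable maps. Base models contain the parameters of all groups and maps involved. Concatenation of sequences is written $+$.

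\subsection{Measures and Morley products}
We write $\mathfrak M_x(A)$ for the compact convex space of Keisler measures over $A$ in the variables $x$, viewed as regular Borel probability measures on $S_x(A)$. A \emph{step function} over $A$ is a finite real linear combination of indicators of $\CL(A)$-formulas.

A global measure $\mu$ is \emph{definable over $M$} if $\mu(\varphi(x;b))$ is a continuous function of $\tp(b/M)$ for each $\varphi$. The Morley product is then given by $(\mu\otimes\nu)(\varphi(x,y))=\int\mu(\varphi(x,b))\,d\nu(b)$, and $\mu^{(n)}$ denotes the $n$-th Morley power.

\begin{definition}\label{def:fim}
A global measure $\mu$, definable over $M$, is \emph{fim over $M$} if the following holds for each $\varphi(x;y)$, each $\varepsilon>0$ and all large $n$. There is $\theta\in\CL(M)$ with $\mu^{(n)}(\theta)>1-\varepsilon$ such that every $(a_1,\ldots,a_n)\models\theta$ satisfies
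$$\sup_b\Big|\frac1n\sum_{i=1}^n\mathbf 1_{\varphi(a_i;b)}-\mu(\varphi(x;b))\Big|<\varepsilon.$$
\end{definition}

The same property then holds for step functions in place of formulas.

\begin{fact}[{\cite[Fact~3.7, Proposition~3.26]{CGK}, \cite[Theorem~1.3]{CGH}}]\label{fact:products}
On definable measures, the Morley product is associative and commutes with coordinatewise definable pushforwards. Measures fim over $M$ commute with each other, and are closed under Morley products and $M$-definable pushforwards.
\end{fact}

\begin{fact}[{\cite[Proposition~3.11(1)]{CGK}}]\label{fact:unique}
Let $\mu$ be fim over $M$ and let $B\supseteq M$. A global $B$-invariant definable measure which agrees with $\mu$ over $B$ is equal to $\mu$.
\end{fact}

\subsection{Convolution and generic transitivity}
For definable measures on $G$, the convolution $\mu*\nu$ is the image of $\mu\otimes\nu$ under multiplication. By Fact~\ref{fact:products}, definable homomorphisms send fim idempotents to fim idempotents.

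\begin{fact}[{\cite[Fact~3.35, Proposition~3.37, Remark~3.39]{CGK}}]\label{fact:gt}
Let $\mu$ be an idempotent on $G$ which is fim over $M$. Then $\stab_{\mathrm r}(\mu)$ is type-definable over $M$. If $\mu$ is generically transitive, then it is the unique left-invariant and the unique right-invariant global measure on $\stab_{\mathrm r}(\mu)$.
\end{fact}

\subsection{Random tuples}\label{sec:random}
Fix a model $M$ and a set $A\subseteq M$. A \emph{random tuple} is a tuple in a monster model of the Keisler randomization of $T$ with constants for $A$. Its \emph{law} is the measure $\law(a)\in\mathfrak M_x(A)$ given by $\varphi\mapsto\PP[\varphi(a)]$. Types of random tuples correspond exactly to laws \cite[Theorem~2.9, Corollary~2.10]{BK}. We need only the following consequences.
\begin{enumerate}[(R1)]
\item If $\lambda\in\mathfrak M_{xy}(A)$ has $x$-marginal $\law(a)$, then $\lambda=\law(a,b)$ for some $b$.
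\item Maps definable over $A$ act on random tuples, and on laws by pushforward. In particular, the random elements of an $A$-type-definable group, meaning those whose law concentrates on it, form a group.
\item Compactness and the usual extraction of indiscernible sequences apply. A sequence is indiscernible over $C$ if the joint law of $C$ and a finite increasing subsequence depends only on the length of the subsequence.
\end{enumerate}
Probabilistic statements about $a$ refer to the space $(S_x(A),\law(a))$, with the $\sigma$-algebra generated by the clopen sets. An event of positive probability contains a type in $\supp(\law(a))$, and this type is realized in $\FC$.

Let $\rho$ be fim over $M$, and let $\bar m$ enumerate $M\setminus A$. For $z\models\tp(\bar m/A)$, let $\rho_z$ be the image of $\rho$ under any automorphism over $A$ sending $\bar m$ to $z$. Then $\rho_z(\varphi(x;b))$ is a continuous function of $\tp(z,b/A)$. \emph{Except in the appendix, we take $A=M$, so that $z$ is empty and $\rho_z=\rho$.}

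Now let $z$ be a random realization of $\tp(\bar m/A)$, and let $B$ be a random tuple containing $z$. We write $a\models\rho_z|B$ if
$$\PP[\varphi(a,B)]=\E\big[\rho_z(\varphi(x,B))\big]\qquad\text{for every }\varphi\in\CL(A).$$
This determines $\law(a,B)$ from $\law(B)$, and such an $a$ exists by (R1). The condition can be checked on $z$ together with finite parts of $B$, and it passes to definable functions of $B$. A sequence $(a_i)$ is \emph{Morley over $B$} if $a_i\models\rho_z|Ba_{<i}$ for all $i$.

The next lemma is the averaging principle of \cite[Theorem~3.13]{CGK}, with the elementary proof of \cite[Lemma~2.5]{HofA}.

\begin{lemma}\label{lem:average}
Fix $\varphi\in\CL(A)$ and $\varepsilon>0$. For all large $n$, if $a_1,\ldots,a_n$ is Morley over $z$ and $B$ is any random tuple containing $z$, then
$$\Big|\frac1n\sum_{i=1}^n\PP[\varphi(a_i,B)]-\E\big[\rho_z(\varphi(x,B))\big]\Big|\leq2\varepsilon.$$
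\end{lemma}

\begin{proof}
Write the formula from Definition~\ref{def:fim} as $\theta(\bar x,\bar m)$ with $\theta\in\CL(A)$. The event $\theta(\bar a,z)$ has probability greater than $1-\varepsilon$. On it, the sample average is within $\varepsilon$ of $\rho_z(\varphi(x,B))$. Now integrate.
\end{proof}

\begin{lemma}\label{lem:separation}
Let $X$ be type-definable over $A$, let $d$ be a tuple of $A$-definable functions on $X^2$, and let $\lambda$ be a measure over $A$ on the target of $d$. Suppose that no random elements $u_i$ of $X$, for $i\in\mathbb Z/n$, satisfy $\law(d(u_i,u_{i+1}))=\lambda$ for all $i$. Then there are step functions $f_i$ over $A$ with $\int f_i\,d\lambda=0$ and
$$\sum_{i\in\mathbb Z/n}f_i(d(a_i,a_{i+1}))\leq-1\qquad\text{for all }(a_i)\in X^n.$$
\end{lemma}

\begin{proof}
The tuples $(\law(d(u_i,u_{i+1})))_i$ form a compact convex set, since they are the image of the space of measures on $X^n$ under a continuous affine map. This set omits $(\lambda,\ldots,\lambda)$. By the Hahn--Banach theorem, the two are strictly separated by a tuple of continuous functions. Approximate these by step functions, subtract their $\lambda$-integrals and rescale. Finally, apply the resulting inequality to the point mass at $\tp((a_i)_i/A)$.
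\end{proof}

\section{Genericity along indiscernible sequences}\label{sec:propagation}

We keep the notation of Section~\ref{sec:random}, with any $A\subseteq M$.

\begin{theorem}\label{thm:propagation}
Let $C$ be a random tuple containing $z$. Let $I$ and $J$ be sequences of random tuples, both of order type $\Q$, such that $I+J$ or $J+I$ is indiscernible over $C$. If $b\models\rho_z|CJ$ and $I$ is indiscernible over $CJb$, then $b\models\rho_z|CIJ$.
\end{theorem}

\begin{proof}
Reversing the orders if necessary, assume that $I+J$ is indiscernible over $C$. We first show that $b\models\rho_z|CI$. Put $\lambda=\law(b,I,C)$. Since $I$ is indiscernible over $Cb$, a condition $\law(d,K,C)=\lambda$ does not depend on the order isomorphism used to index $K$ by $\Q$. It also passes to every subsequence of $K$ of order type $\Q$.

\smallskip
\emph{Step 1. For each $n$ there are $b_1,\ldots,b_n$, Morley over $C$, and sequences $I_1,\ldots,I_n$ such that $I_n+\cdots+I_1+J$ is indiscernible over $C$ and $\law(b_k,I_k,C)=\lambda$ for all $k$.}

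Suppose that this has been done for $n$. The sequence $K=I_n+\cdots+I_1+J$ has order type $\Q$, and $\law(K,C)=\law(J,C)$. Choose $b_{n+1}\models\rho_z|CKb_1\ldots b_n$. Then $\law(b_{n+1},K,C)=\law(b,J,C)$. By (R1), there is $I_{n+1}$ with
$$\law(b_{n+1},I_{n+1},K,C)=\law(b,I,J,C).$$
This completes the induction.

\smallskip
\emph{Step 2. For each $m$ there are $d_1,\ldots,d_m$, Morley over $C$, such that $\law(d_l,I,C)=\lambda$ for all $l$.}

Assume this for $m$. Given $n$, take the configuration of Step~1 and put $I^*=I_n+\cdots+I_1$. As $\law(I^*,C)=\law(I,C)$, by (R1) there is $\bar d=(d_1,\ldots,d_m)$, Morley over $C$, with $\law(d_l,I^*,C)=\lambda$ for all $l$. Hence $\law(d_l,I_k,C)=\lambda$ for all $k$ and $l$. Consider
$$\lambda_n=\frac1n\sum_{k=1}^n\law(\bar d,b_k,I_k,C),$$
a measure in variables $x_1,\ldots,x_{m+1},y,w$. Each of its marginals in $(x_l,y,w)$, for $l\leq m+1$, equals $\lambda$. The measure $\law(\bar d,C)$ does not depend on $n$. By Lemma~\ref{lem:average} with $B=C\bar d$, the marginal of $\lambda_n$ in $(x_1,\ldots,x_{m+1},w)$ converges to the joint law of a Morley sequence of length $m+1$ over $C$ with $C$. Take a cluster point of $(\lambda_n)$ and realize it over $(I,C)$ by (R1). This proves the assertion for $m+1$.

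\smallskip
\emph{Step 3.} By Step~2, we have $\PP[\varphi(b,CI)]=\frac1m\sum_l\PP[\varphi(d_l,CI)]$ for every formula $\varphi$. Letting $m\to\infty$ in Lemma~\ref{lem:average} gives $b\models\rho_z|CI$.

Finally, write $J=J'+J''$ with both parts of order type $\Q$. What we have proved applies to $I$ and $J'$ over $CJ''$, and gives $b\models\rho_z|CJ''I$. Every finite part of $J$ lies in such a $J''$, so $b\models\rho_z|CIJ$.
\end{proof}

\section{Generic transitivity and lines}\label{sec:lines}

In this section and the next, $\mu$ is an idempotent on $G$ which is fim over $M$, and laws are taken over $M$.

The \emph{shape} of a family $u=(u_i)$ of random elements of $G$ is $\sh(u)=(u_i^{-1}u_j)_{i,j}$. It is unchanged by left translation. For a finite sequence $u=(u_0,\ldots,u_k)$, the shape is interdefinable with the tuple of \emph{increments}
$$\inc(u)=(u_0^{-1}u_1,\ldots,u_{k-1}^{-1}u_k).$$

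\begin{definition}
A \emph{line} is a linearly ordered family of random elements of $G$ such that, for every $k$, the increments of each increasing subsequence with $k+1$ terms have law $\mu^{(k)}|M$. A \emph{segment} is a line of order type $\Q$. For segments $\sigma$ and $\tau$, we write $\sigma\lhd\tau$ if $\sigma+\tau$ is a line.
\end{definition}

By idempotence and Fact~\ref{fact:products}, multiplying two adjacent coordinates sends $\mu^{(k+1)}$ to $\mu^{(k)}$. So a finite sequence whose increments have law $\mu^{(k)}|M$ is a line. Together with compactness, (R1) and the symmetry of Morley powers, this gives the following.
\begin{enumerate}[(L1)]
\item There is a line on every small linear order, and the law of its shape depends only on the order. Lines extend to larger orders, and left translates of lines are lines.
\item If $u$ is a line and $F$ consists of $k+1$ indices $\geq c$, then $\inc(u_F)\models\mu^{(k)}|\sh(u_{\leq c})$. The same holds with both inequalities reversed. In particular, the shapes of $u$ on pairwise disjoint intervals generate independent $\sigma$-algebras.
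\item If $u$ is a line with last term $w$, then $u+(v)$ is a line if and only if $w^{-1}v\models\mu|\sh(u)$.
\end{enumerate}

\subsection{Gluing lines}

\begin{lemma}\label{lem:glue}
If $\sigma\lhd\tau\lhd\tau'$ and $\sigma$ is indiscernible over $\tau\tau'$, then $\sigma+\tau+\tau'$ is a line.
\end{lemma}

\begin{proof}
Let $v_1,v_2,\ldots$ be an increasing subsequence of $\tau'$. We show by induction on $k$ that $\sigma+\tau+(v_1,\ldots,v_k)$ is a line. The case $k=0$ is a hypothesis.

For the step, fix an index $t$ of $\tau$. Put $F=(\tau_t,v_1,\ldots,v_k)$, let $w$ be the last term of $F$, and set
$$C=\sh(F),\qquad I=w^{-1}\sigma,\qquad J=w^{-1}\tau_{<t},\qquad b=w^{-1}v_{k+1}.$$
By induction $\sigma+\tau_{<t}+F$ is a line, so $I+J$ is indiscernible over $C$. Since $\tau\lhd\tau'$, we have $b\models\mu|CJ$. Moreover, $w,C,J,b$ are definable functions of $\tau\tau'$, so $I$ is indiscernible over $CJb$. Theorem~\ref{thm:propagation} gives $b\models\mu|CIJ$. By (L3), $\sigma+\tau_{<t}+F+(v_{k+1})$ is a line. As $t$ was arbitrary, the step follows.
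\end{proof}

\begin{lemma}\label{lem:swap}
If $\lhd$ has a cycle, then there are segments $\alpha,\beta,\gamma$ such that $\alpha+\beta+\gamma$, $\alpha+\gamma+\beta$ and $\beta+\alpha+\gamma$ are all lines.
\end{lemma}

\begin{proof}
Let $\sigma^0\lhd\cdots\lhd\sigma^{n-1}\lhd\sigma^0$, with all segments indexed by $\Q$. Going around twice if necessary, assume $n\geq2$. These relations are closed conditions on all increasing subsequences of the sequence of tuples $(\sigma^0_q,\ldots,\sigma^{n-1}_q)_{q\in\Q}$. By (R3), we may therefore assume that this sequence is indiscernible.

Restrict the $\sigma^i$ to pairwise disjoint open intervals of $\Q$, and then cut $\sigma^0$ into three segments $\alpha+\beta+\gamma$. Each of $\alpha,\beta,\gamma,\sigma^1,\ldots,\sigma^{n-1}$ is now indiscernible over the union of the others. Repeated use of Lemma~\ref{lem:glue} along
$$\gamma\lhd\sigma^1\lhd\cdots\lhd\sigma^{n-1}\lhd\beta$$
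gives $\gamma\lhd\beta$. In the same way $\beta\lhd\alpha$. Apply Lemma~\ref{lem:glue} to $\alpha\lhd\gamma\lhd\beta$ and to $\beta\lhd\alpha\lhd\gamma$.
\end{proof}

\begin{theorem}\label{thm:cycle}
If $\lhd$ has a cycle, then $\mu$ is generically transitive.
\end{theorem}

\begin{proof}
Take terms $u,v,w$ of the segments $\alpha,\beta,\gamma$ from Lemma~\ref{lem:swap}, and put $a=u^{-1}v$ and $b=v^{-1}w$. Both $\inc(u,v,w)=(a,b)$ and $\inc(u,w,v)=(ab,b^{-1})$ have law $\mu^{(2)}|M$. Hence $a\models\mu|b$ and $ab\models\mu|b$.

So, for $\varphi(x,y)\in\CL(M)$, the continuous functions $\mu(\varphi(xg,g))$ and $\mu(\varphi(x,g))$ of $\tp(g/M)$ have the same $\mu$-integral over each clopen set. They therefore agree on $\supp(\mu|M)$. For $g$ realizing a type in this support, $\mu*\delta_g$ and $\mu$ thus agree over $Mg$, and are equal by Fact~\ref{fact:unique}. Since $\stab_{\mathrm r}(\mu)$ is type-definable over $M$, the measure $\mu$ concentrates on it.
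\end{proof}

\subsection{Interleaving lines}
Let $h:G\to H$ be an $M$-definable homomorphism such that $\nu=h_*\mu$ is generically transitive. For trivial $H$, the next lemma is a reformulation of Chernikov's lemma on overlapping products \cite[Section~3]{Che}. Our proof is different and keeps track of $h$.

\begin{lemma}\label{lem:independent}
Let $u$ be a line, let $S$ and $S'$ be disjoint sets of indices, and let $s\in S$ and $s'\in S'$. The law of
$$D(u)=\big(\sh(u_S),\ \sh(u_{S'}),\ h(u_{s'}^{-1}u_s)\big)$$
depends only on the pointed orders $(S,s)$ and $(S',s')$, and not on how they are interleaved.
\end{lemma}

\begin{proof}
We may assume that $S$ and $S'$ are finite and, by (L1), that $u$ is indexed by $\Q$. Changing $s$ changes $D(u)$ by a definable function, so assume $s=\min S$. Let $m=|S|-1$ and $\rho=\mu^{(m)}\otimes\nu$. This measure is fim over $M$.

Fix $r<S\cup S'$ and translate so that $u_r=1$. For $q>r$, the element $h(u_q)$ has law $\nu|M$, so it is a random element of $\stab_{\mathrm r}(\nu)$. By Fact~\ref{fact:gt}, $\nu$ is left-invariant under this group. Hence, if $B$ contains $u_q$, then
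\begin{equation}\label{eq:translate}
(b',b'')\models\rho|B\quad\Longrightarrow\quad(b',h(u_q)^{\pm1}b'')\models\rho|B.
\end{equation}

Let $J_0<\cdots<J_{m+1}$ be the open intervals into which $S$ divides $(r,\infty)$, and put $b=(\inc(u_S),h(u_s))$. For $q\in J_0$, property (L2) gives
$$\big(\inc(u_S),h(u_q^{-1}u_s)\big)\models\rho|u_{(r,q]}.$$
By \eqref{eq:translate}, we get $b\models\rho|u_{J_0}$.

The sequence $(u_q)_{q>r}$ is indiscernible. So, for $t\leq m$, the sequence $u_{J_{t+1}}$ is indiscernible over $u_{J_0\cup\cdots\cup J_t}b$. Applying Theorem~\ref{thm:propagation} successively for $t=0,\ldots,m$, we obtain $b\models\rho|u_{J_0\cup\cdots\cup J_{m+1}}$. In particular, $b\models\rho|u_{S'}$. One more use of \eqref{eq:translate} gives
$$\big(\inc(u_S),h(u_{s'}^{-1}u_s)\big)\models\rho|\sh(u_{S'}),$$
and this determines the law of $D(u)$.
\end{proof}

\begin{cor}\label{cor:shuffle}
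Let $u$ be a line indexed by $(S\sqcup S',<)$, with $S$ and $S'$ nonempty. Let $<'$ be another linear order on $S\sqcup S'$ which agrees with $<$ on $S$ and on $S'$. Then there is a random element $g$ of $\ker h$ such that $(gu_i)_{i\in S}$ and $(u_i)_{i\in S'}$ together form a line with respect to $<'$.
\end{cor}

\begin{proof}
Fix $s\in S$, $s'\in S'$ and a line $v$ with respect to $<'$. By Lemma~\ref{lem:independent} and (R1), we may choose $v$ with $D(v)=D(u)$. Translate $v$ so that $v_{s'}=u_{s'}$. Then $v_{S'}=u_{S'}$ and $h(v_s)=h(u_s)$. Moreover, $v_S=gu_S$ for $g=v_su_s^{-1}$.
\end{proof}

\section{The invariant order}\label{sec:order}

The relation $\lhd$ is a condition on laws. To replace it by a relation on tuples from $\FC$, we estimate laws by averages along segments. The next lemma shows that the estimate is almost surely accurate once each segment is typical by itself.

A \emph{block} is a set of $k$ indices, and a \emph{chain} is a finite sequence of blocks $S_1<\cdots<S_L$. For a function $f$ on $G^{2k-1}$ and $u,v\in G^k$, we write $f(u,v)$ for $f(\inc(u+v))$. Segments are indexed by $\Q$.

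\begin{lemma}\label{lem:uniform}
Let $f$ be a step function over $M$ with $\int f\,d\mu^{(2k-1)}=0$, and let $\varepsilon>0$. For all large $L$ and every chain $S_1<\cdots<S_L$ in $\Q$, there is a measurable set $\Theta$ of types of shapes with the following properties.
\begin{enumerate}[(i)]
\item Every segment $\sigma$ satisfies $\PP[\sh(\sigma)\in\Theta]\geq1-\varepsilon$.
\item If $\sigma\lhd\tau$, then almost surely on the event that $\sh(\sigma),\sh(\tau)\in\Theta$,
$$\Big|\frac1{L^2}\sum_{i,j\leq L}f(\sigma_{S_i},\tau_{S_j})\Big|\leq\varepsilon.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be any line of order type $\Q$.

\smallskip
\emph{Step 1: limits of averages.} Fix a finite nonempty set $F$ of indices and a step function $g$. For a block $S<F$, put $g_S=g(\inc(u_S+u_F))$. By (L1), the numbers $\kappa_0=\E[g_S^2]$ and $\kappa_1=\E[g_Sg_{S'}]$, for $S<S'<F$, do not depend on the blocks. Let $V$ and $V'$ be the averages of $g_S$ over two chains of lengths $l$ and $l'$, one lying entirely below the other. Then
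$$\|V-V'\|_2^2=(\kappa_0-\kappa_1)(1/l+1/l').$$
Any two chains have arbitrarily long chains below both of them. Hence the averages converge in $L^2$ as the length grows, and the limit does not depend on the chains used. For any $c<F$, the chains can be taken in $(c,\min F)$. So the limit is, up to null sets, measurable with respect to $\sh(u_{[c,\max F]})$.

When $g=f$ and $F$ is a block, denote the limit by $Z_F$. It has mean zero and is bounded by $\|f\|_\infty$.

\smallskip
\emph{Step 2: a uniform estimate.} Fix an index $c$, put $B=\sh(u_{\geq c})$, and let $\mathcal F$ be the $\sigma$-algebra generated by $B$. For blocks $S<c<F$, put
$$a_S=\inc(u_S+(u_c)),\qquad b_F=\inc((u_c)+u_F).$$
Then $f(u_S,u_F)=\tilde f(a_S,b_F)$ for a fixed step function $\tilde f$, and $a_S\models\mu^{(k)}|B$ by (L2). For a $k$-tuple $a$, define the row $Y(a)=(\tilde f(a,b_F))_{F>c}$, which has countably many entries.

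Let $S_1<\cdots<S_L<c$. Let $g_1,\ldots,g_L$ be functions of finitely many entries of a row, and let $W$ be bounded and $\mathcal F$-measurable. Each $g_i(Y(a_S))$ has the form considered in Step~1, for a finite set above $c$. So its averages over long chains have an $\mathcal F$-measurable limit $Z_i$.

By (L1), the left side of the next equation does not depend on the chain $S_1<\cdots<S_L<c$. Let each $S_i$ range over a long chain of its own, these chains lying in successive intervals below $c$, and average. In the limit,
\begin{equation}\label{eq:rows}
\E\Big[W\prod_{i\leq L}g_i(Y(a_{S_i}))\Big]=\E\Big[W\prod_{i\leq L}Z_i\Big].
\end{equation}
The case of one factor, together with $a_S\models\mu^{(k)}|B$, shows that $Z_i=\int g_i(Y(x))\,d\mu^{(k)}(x)$. In particular, $Z_F=\int\tilde f(x,b_F)\,d\mu^{(k)}(x)$ for $F>c$.

Now let $a_1,\ldots,a_L$ be a Morley sequence in $\mu^{(k)}$ over $B$. By the formula for $Z_i$, equation \eqref{eq:rows} also holds with $a_i$ in place of $a_{S_i}$. Thus $(Y(a_{S_i}))_i$ and $(Y(a_i))_i$ have the same joint distribution with $\mathcal F$. Since $\mu^{(k)}$ is fim, it follows that, for all large $L$, the event
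$$E(u):\quad\Big|\frac1L\sum_{i\leq L}f(u_{S_i},u_F)-Z_F\Big|\leq\frac\varepsilon2\quad\text{for every block }F>c$$
has probability at least $1-\varepsilon/2$.

\smallskip
\emph{Step 3: typical shapes.} For the given chain, fix a rational $c>S_L$. For a segment $\sigma$, let $E'(\sigma)$ be the event $|L^{-1}\sum_jZ_{S_j}|\leq\varepsilon/2$. By Step~1 and (L2), the variables $Z_{S_j}$ are independent. So $\PP[E'(\sigma)]\geq1-\varepsilon/2$ for large $L$, by Chebyshev's inequality. The event $E(\sigma)\cap E'(\sigma)$ is determined by $\sh(\sigma)$. Let $\Theta$ be the corresponding set of types. Then (i) holds.

Suppose that $\sigma\lhd\tau$. For a block $F$ inside $\sigma$ or inside $\tau$, Step~1 shows that $Z_F$ is the same whether computed in that segment or in $\sigma+\tau$. Define $E(\sigma+\tau)$ using the copies of $S_1,\ldots,S_L,c$ in $\sigma$. Then $E(\sigma+\tau)\subseteq E(\sigma)$ up to a null set.

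The index set of $\sigma+\tau$ is isomorphic to that of $\sigma$ by a map fixing all indices $\leq c$. So the two events have equal probability, and therefore coincide almost surely. On $E(\sigma+\tau)\cap E'(\tau)$, the estimate in (ii) follows by averaging over the copies $F$ of $S_1,\ldots,S_L$ in $\tau$.
\end{proof}

\begin{lemma}\label{lem:relation}
Suppose that $\mu$ is not generically transitive. There are a binary relation $R$ on $G^{\Q}$ and a measurable set $\Theta$ of types of shapes such that:
\begin{enumerate}[(i)]
\item $R$ is given by countably many $\CL(M)$-formulas, is invariant under the diagonal left action of $G$, and has no cycles;
\item $\PP[\sh(\sigma)\in\Theta]\geq1/2$ for every segment $\sigma$;
\item if $\sigma\lhd\tau$, then $R(\sigma,\tau)$ holds almost surely on the event that $\sh(\sigma),\sh(\tau)\in\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n\geq2$. By Theorem~\ref{thm:cycle} and compactness, there is $k$ such that no random elements $u_i$ of $G^k$, for $i\in\mathbb Z/n$, make every $u_i+u_{i+1}$ a line. Lemma~\ref{lem:separation} gives step functions $f_i$ with $\int f_i\,d\mu^{(2k-1)}=0$ and
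\begin{equation}\label{eq:negative}
\sum_{i\in\mathbb Z/n}f_i(a_i,a_{i+1})\leq-1\qquad\text{for all }a_0,\ldots,a_{n-1}\in G^k.
\end{equation}
Apply Lemma~\ref{lem:uniform} to each $f_i$, with $\varepsilon=2^{-n}/n$ and a common chain $S_1<\cdots<S_L$. Let $\Theta_n$ be the intersection of the resulting sets, so that $\PP[\sh(\sigma)\in\Theta_n]\geq1-2^{-n}$. For $p,p'\in G^{\Q}$, let $R_n(p,p')$ say that
$$\frac1{L^2}\sum_{j,j'\leq L}f_i(p_{S_j},p'_{S_{j'}})\geq-\varepsilon\qquad\text{for every }i.$$
This is a first-order condition, invariant under diagonal left translation.

Suppose that $(p^i)_{i\in\mathbb Z/n}$ is a cycle for $R_n$. Choose $j_0,\ldots,j_{n-1}\leq L$ independently and uniformly, substitute $a_i=p^i_{S_{j_i}}$ in \eqref{eq:negative}, and average. This gives $-n\varepsilon\leq-1$, which is false. So $R_n$ has no $n$-cycle.

Take $R=\bigcap_{n\geq2}R_n$ and $\Theta=\bigcap_{n\geq2}\Theta_n$. A loop would give a $2$-cycle, so $R$ has no cycles at all.
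\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Choose $M$ over which $\mu$ is fim and $G,H,h$ are defined. Identify $G^\omega$ with $G^{\Q}$, take $R$ and $\Theta$ from Lemma~\ref{lem:relation}, and let $\prec$ be the composite $R\circ R$. It is type-definable, invariant and without cycles. By saturation, it suffices to find the points $p_q$ for $q$ in a finite nonempty set $Q\subseteq\Q$, and the elements $g_e$ for finitely many $e$.

Take a line which is the concatenation, in the order of $Q$, of the pieces
$$\tau_q^-+\sigma_q+\tau_q^+\qquad(q\in Q),$$
where all three terms are segments. Let $S$ be the set of indices of the $\sigma_q$, and $S'$ the set of indices of the $\tau_q^\pm$. Given $e$, place $\sigma_q$ at $(e(q),0)$ and $\tau^\pm_q$ at $(q,\pm1)$, and order these positions lexicographically. This defines a second order on $S\sqcup S'$, which agrees with the first on $S$ and on $S'$. Let $g_e$ be the random element of $\ker h$ given by Corollary~\ref{cor:shuffle}. For $q,r\in Q$, we have
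$$
\begin{aligned}
&\sigma_q\lhd\tau_q^+\lhd\sigma_r&&\text{if }q<r,\\
&\sigma_r\lhd\tau_r^+\lhd g_e\sigma_q&&\text{if }r<e(q),\\
&g_e\sigma_q\lhd\tau_r^-\lhd\sigma_r&&\text{if }e(q)<r.
\end{aligned}
$$
By (L2), the shapes of the $3|Q|$ original segments all lie in $\Theta$ with probability at least $2^{-3|Q|}$. Moreover, $\sh(g_e\sigma_q)=\sh(\sigma_q)$. So, with positive probability, all the displayed relations hold with $R$ in place of $\lhd$.

Choose a type in this event which belongs to the support of the joint law of all the segments and the $g_e$. A realization in $\FC$ gives the required points $p_q\in G^\omega$ and elements $g_e\in\ker h$.
\end{proof}

\section{Generic transitivity from laws and dividing lines}\label{sec:applications}

We use the following forms of SOP$_n$ \cite{She}, of the $k$-independence property \cite{CPT}, and of the antichain tree property \cite{AK}, relative to a type-definable set $N$. Formulas may have arbitrary parameters.
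\begin{itemize}
\item $N$ has SOP$_n$ if some formula $\psi(x,y)$ has no $n$-cycle, but $\psi(a_i,a_j)$ holds for all $i<j<\omega$, for some tuples $a_i$ from $N$.
\item $N$ has IP$_k$ if there is $\varphi(x;y_1,\ldots,y_k)$ such that, for each $n$, there are $b_{j,i}\in N$ $(1\leq j\leq k,\ i<n)$ and $c_X\in N$ $(X\subseteq n^k)$ with $\varphi(c_X;b_{1,i_1},\ldots,b_{k,i_k})$ true exactly when $(i_1,\ldots,i_k)\in X$.
\item $N$ has ATP if there are $\varphi(x;y)$ and $(b_\eta)_{\eta\in2^{<\omega}}$ such that $\{\varphi(x;b_\eta):\eta\in X\}$ is realized in $N$ for each antichain $X$, while the instances at two distinct comparable nodes are inconsistent.
\end{itemize}
If $N$ has one of these properties, then so does $T$. A theory is $k$-dependent if it does not have IP$_k$.

\begin{theorem}\label{thm:kernel}
Under the hypotheses of Theorem~\ref{thm:order}, let $N=\ker h$. Then:
\begin{enumerate}[(i)]
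\item some subgroup of $N$ maps onto $\Aut(\Q,<)$, and $N$ has a non-abelian free subgroup;
\item $N$ has SOP$_n$ for every $n\geq3$;
\item $N$ has IP$_k$ for every $k\geq1$;
\item $N$ has ATP.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\prec^d$ be the $d$-fold composite of $\prec$. It is type-definable and invariant. Say that $g\in N$ \emph{follows $e\in\Aut(\Q,<)$ in $d$ steps} if, for all $q,r$,
$$r<e(q)\Rightarrow p_r\prec^dgp_q,\qquad e(q)<r\Rightarrow gp_q\prec^dp_r.$$
Thus $g_e$ follows $e$ in one step, and $1$ follows the identity in one step.

Suppose that $g,g'$ follow $e,e'$ in $d,d'$ steps. By invariance, $g^{-1}$ follows $e^{-1}$ in $d$ steps. Also, $gg'$ follows $ee'$ in $d+d'$ steps. Indeed, if $ee'(q)<r$, choose $t$ with $e'(q)<t<e^{-1}(r)$. Then $gg'p_q\prec^{d'}gp_t\prec^dp_r$. The other inequality is symmetric. Finally, inserting a rational between $e(q)$ and $e'(q)$ gives
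\begin{equation}\label{eq:compare}
e(q)<e'(q)\quad\Longrightarrow\quad gp_q\prec^{d+d'}g'p_q.
\end{equation}

(i) By \eqref{eq:compare} and the absence of cycles, an element follows at most one automorphism. So the elements which follow some automorphism form a subgroup of $N$, with a homomorphism onto $\Aut(\Q,<)$. The free group $F_2$ is left-orderable, so it acts faithfully on the lexicographic order $F_2\times\Q\cong\Q$. Any lifts of its two generators to $N$ generate a free group of rank two.

(ii) Write $g_m$ for the element attached to translation by the integer $m$. By \eqref{eq:compare}, we have $g_ip_0\prec^2g_jp_0$ for $i<j$. The type-definable relation $xp_0\prec^2yp_0$ on $G$ has no $n$-cycle. By compactness, it implies a formula with no $n$-cycle.

(iii) Given $n$, put $b_{j,i}=g_{in^{j-1}}$. For $\bar\imath\in n^k$, the product $b_{\bar\imath}=b_{1,i_1}\cdots b_{k,i_k}$ follows translation by $m(\bar\imath)=\sum_ji_jn^{j-1}$ in $k$ steps. The integers $m(\bar\imath)$ are distinct. For $X\subseteq n^k$, choose $e$ which moves $m(\bar\imath)$ up by $1/3$ if $\bar\imath\in X$, and down by $1/3$ otherwise. Put $c_X=g_e$. By \eqref{eq:compare},
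$$b_{\bar\imath}\,p_0\prec^{2k+1}c_Xb_{\bar\imath}\,p_0\quad(\bar\imath\in X),\qquad c_Xb_{\bar\imath}\,p_0\prec^{2k+1}b_{\bar\imath}\,p_0\quad(\bar\imath\notin X).$$
These are two disjoint type-definable conditions on $(c_X,b_{1,i_1},\ldots,b_{k,i_k})$, and they do not depend on $n$. A formula separating them witnesses IP$_k$.

(iv) Consider two linear orders on $2^{<\omega}$. Both compare incomparable nodes lexicographically. In the first a node precedes its proper extensions, and in the second it comes after them. Choose rationals $s_\eta$ arranged in the first order, and pairwise disjoint nondegenerate closed intervals $[t_\eta^-,t_\eta^+]$ of $\Q$ arranged in the second. Let $\pi_\eta(x)$ say that $x\in G$ and
$$p_{t_\eta^-}\prec xp_{s_\eta}\prec p_{t_\eta^+}.$$
For a finite antichain $X$, some $e$ sends $s_\eta$ into $(t^-_\eta,t^+_\eta)$ for each $\eta\in X$. Then $g_e$ satisfies all the corresponding $\pi_\eta$. Infinite antichains are handled by saturation.

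If $\xi$ properly extends $\eta$, then $p_{s_\eta}\prec p_{s_\xi}$ and $p_{t^+_\xi}\prec p_{t^-_\eta}$. A common realization $x$ of $\pi_\eta$ and $\pi_\xi$ would give the cycle
$$p_{t_\eta^-}\prec xp_{s_\eta}\prec xp_{s_\xi}\prec p_{t_\xi^+}\prec p_{t_\eta^-}.$$
The contradiction uses the same partial type in $x$ and the parameters for every such pair. By compactness, a single formula from the definition of the $\pi_\eta$ suffices for all pairs, and it witnesses ATP.
\end{proof}

\begin{cor}\label{cor:main}
Suppose that a type-definable group $G$ has no non-abelian free subgroup, or lacks one of the properties SOP$_n$ $(n\geq3)$, IP$_k$ $(k\geq1)$ and ATP. Then every global fim idempotent on $G$ is generically transitive. In particular, Theorem~\ref{thm:intro-main} holds.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:kernel} with $H$ trivial.
\end{proof}

\begin{cor}[Normal series]\label{cor:series}
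Let $G$ be a definable group, and let $\{1\}=G_0\leq\cdots\leq G_m=G$ be definable normal subgroups of $G$. Suppose that each $G_{i+1}/G_i$ satisfies the hypothesis of Corollary~\ref{cor:main} in $T^{\mathrm{eq}}$. Then every global fim idempotent $\mu$ on $G$ is generically transitive.
\end{cor}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By induction, the image of $\mu$ on $G/G_1$ is generically transitive. If $\mu$ were not, Theorem~\ref{thm:kernel} would contradict the hypothesis on $G_1$.
\end{proof}

A virtually solvable group has no non-abelian free subgroup, and a stably embedded set with stable induced structure does not have SOP$_3$. So Corollary~\ref{cor:series} contains \cite[Theorem~1.1]{HofA}.

\appendix

\section{The automorphism case}\label{sec:auto}

We now use Section~\ref{sec:random} with $A=\emptyset$. Thus $\bar m$ enumerates $M$, and $\mu_z$ is the conjugate of $\mu$ by an automorphism sending $\bar m$ to $z$. Let $\mu$ be a global measure concentrating on $\tp(\bar m/\emptyset)$ which is fim over $M$, meaning that all its finite marginals are. In this notation, the convolution of \cite{GHK} is given by
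$$(\mu*\mu)(\varphi(x;b))=\int\mu_z(\varphi(x;b))\,d\mu(z).$$
The stabilizer of $\mu$ in $\Aut(\FC)$ corresponds to the set
$$P_\mu=\{z\models\tp(\bar m/\emptyset):\mu_z=\mu\},$$
which is type-definable over $M$ \cite[Lemma~2.26]{GHK}.

Conjecture~(A) amounts to the assertion that $\mu*\mu=\mu$ implies $\mu(P_\mu)=1$. Its other clauses, the converse and a uniqueness statement, are proved in \cite[Corollaries~6.7 and~6.13]{GHK} for measures whose Morley powers are all fim; see \cite[Section~3]{HR}. That hypothesis always holds by Fact~\ref{fact:products}.

\begin{theorem}\label{thm:auto}
\begin{enumerate}[(i)]
\item If $T$ is NSOP$_n$ for some $n\geq3$, then $\mu(P_\mu)=1$ for every idempotent $\mu$ as above.
\item If $T$ is NIP and unstable, then there are a model $M$ and an idempotent $\mu$ as above with $\mu(P_\mu)=0$.
\end{enumerate}
\end{theorem}

For (i), we need to know that NSOP$_n$ passes to random tuples. The corresponding result for NSOP$_1$ was announced by Ben Yaacov, Chernikov and Ramsey, and a proof is given in the first version of \cite{HofB}. We use Kallenberg's representation theorem.

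\begin{fact}[{\cite[Chapter~7]{Kal}}]\label{fact:array}
Let $(X_{st})_{s<t<\omega}$ be a finite-valued random array whose distribution is unchanged on passing to any infinite subsequence of $\omega$. Then it has the same distribution as $(F(\zeta,\xi_s,\xi_t,\xi_{st}))_{s<t}$, where $F$ is measurable and the variables $\zeta,\xi_s,\xi_{st}$ are independent and uniform on $[0,1]$.
\end{fact}

\begin{lemma}\label{lem:nsop}
Let $T$ be NSOP$_n$, where $n\geq3$, and let $(c_s)_{s<\omega}$ be an indiscernible sequence of random tuples. Then there are random tuples $d_i$, for $i\in\mathbb Z/n$, with $\law(d_i,d_{i+1})=\law(c_0,c_1)$ for all $i$.
\end{lemma}

\begin{proof}
For $i<n$, write $i^+$ for $i+1$ modulo $n$. Suppose that the conclusion fails. Lemma~\ref{lem:separation} gives step functions $f_i$ with $\E[f_i(c_0,c_1)]=0$ and $\sum_if_i(a_i,a_{i^+})\leq-1$ for all tuples $a_i$ in $\FC$. Represent the array $X_{st}=(f_i(c_s,c_t))_{i<n}$ by $F=(F_i)_{i<n}$ as in Fact~\ref{fact:array}.

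For independent uniform variables $\zeta,\xi_i,\eta_i$, the sum $\sum_iF_i(\zeta,\xi_i,\xi_{i^+},\eta_i)$ has mean zero. So there are values $v_i$ with $\sum_iv_i\geq0$ such that the set
$$D=\big\{(\zeta,\xi_0,\ldots,\xi_{n-1}):\operatorname{Leb}\{\eta:F_i(\zeta,\xi_i,\xi_{i^+},\eta)=v_i\}>0\text{ for all }i\big\}$$
has measure $\delta>0$.

Fix $L$. Apply Jensen's inequality once in each of the coordinates $\xi_0,\ldots,\xi_{n-1}$. It shows that, with probability at least $\delta^{L^n}$,
$$(\zeta,\xi_{nl_0},\xi_{nl_1+1},\ldots,\xi_{nl_{n-1}+n-1})\in D\qquad\text{for all }l_0,\ldots,l_{n-1}<L.$$
The variables $\xi_{st}$ are independent of these and of each other. Hence, with positive probability,
$$f_i(c_{nl+i},c_{nl'+i^+})=v_i\qquad\text{for all }l<l'<L\text{ and }i<n.$$

So the formula $\psi(x_0,\ldots,x_{n-1};y_0,\ldots,y_{n-1})$ stating that $f_i(x_i,y_{i^+})=v_i$ for all $i$ has arbitrarily long chains in $\FC$. By compactness it has an infinite chain. By NSOP$_n$ it has a cycle $a^0,\ldots,a^{n-1}$. But then $\sum_if_i(a^i_i,a^{i^+}_{i^+})=\sum_iv_i\geq0$, a contradiction.
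\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
(i) In this proof, a \emph{line} is a linearly ordered family of random realizations of $\tp(\bar m/\emptyset)$ in which each finite increasing subsequence $u_0,\ldots,u_k$ satisfies
$$u_{i+1}\models\mu_{u_i}|u_0\ldots u_i\qquad(i<k).$$
Idempotence says that if $B$ contains $u$, $v\models\mu_u|B$ and $w\models\mu_v|Bv$, then $w\models\mu_u|B$. So the displayed condition survives the deletion of a term. Hence there are lines on all small linear orders. They are indiscernible, because the law of a finite line depends only on its length. Define segments and $\lhd$ as before.

Lemma~\ref{lem:glue} holds with the same proof. One applies Theorem~\ref{thm:propagation} to the measure $\mu_w$, with
$$C=F,\qquad I=\sigma,\qquad J=\tau_{<t},\qquad b=v_{k+1}.$$
Lemma~\ref{lem:swap} uses only that lemma and the extraction of indiscernibles, so it holds too.

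A line indexed by $\omega\times\Q$ is an indiscernible sequence of segments. By Lemma~\ref{lem:nsop}, the relation $\lhd$ has a cycle. By Lemma~\ref{lem:swap}, there are $u,v,w$ such that both $(u,v,w)$ and $(v,u,w)$ are lines. That is, $w\models\mu_v|uv$ and $w\models\mu_u|uv$.

For each formula $\varphi$, the continuous functions $\mu_u(\varphi(x;u,v))$ and $\mu_v(\varphi(x;u,v))$ therefore have the same integral over every clopen set. So they agree on the support of $\law(u,v)$. This law assigns to $\theta(y,x)$ the value $\mu(\theta(\bar m,x))$. Hence, if $\tp(z/M)\in\supp(\mu|M)$, then $\mu$ and $\mu_z$ agree over $Mz$. Fact~\ref{fact:unique}, applied to each finite marginal, gives $\mu_z=\mu$. Thus $\mu(P_\mu)=1$.

\smallskip
(ii) Order $\Lambda=[0,1]^\omega$ lexicographically. In a Skolemization of $T$, take an indiscernible sequence $(a_\lambda)_{\lambda\in\Lambda}$ and an $\CL$-formula $\psi$ such that $\psi(a_\lambda,a_{\lambda'})$ holds exactly when $\lambda<\lambda'$. Let $M\preceq\FC$ be the $\CL$-reduct of its Skolem hull.

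Each order embedding $e:\Lambda\to\Lambda$ induces an elementary embedding $e:M\to M$. If the images of $e^1,e^2,\ldots$ lie successively above one another, then $(e^j(\bar m))_j$ is indiscernible. For $t\in[0,1]$, let $e_t(\lambda)=t^\frown\lambda$, and put
$$\mu(\varphi(x;b))=\operatorname{Leb}\{t\in[0,1]:\ \models\varphi(e_t(\bar m);b)\}.$$
By NIP, the set on the right is a union of a number of intervals bounded in terms of $\varphi(x;y)$. So $\mu$ is approximated, uniformly in $b$, by averages over the tuples $e_{j/l}(\bar m)$, $j\leq l$, which lie in $M$. It is therefore definable over $M$ and finitely satisfiable in $M$. In an NIP theory, this implies that $\mu$ is fim over $M$ \cite[Theorem~3.2]{HPS}.

Fix a formula $\varphi(x)$ over $\FC$. For all but finitely many $t$, the truth value of $\varphi(e(\bar m))$ is the same for all embeddings $e$ with image inside $e_t(\Lambda)$. Otherwise $\varphi$ would alternate arbitrarily often along indiscernible sequences, contrary to NIP. For these $t$,
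\begin{equation}\label{eq:zero-one}
\mu_{e_t(\bar m)}(\varphi)=\operatorname{Leb}\{s:\ \models\varphi(e_te_s(\bar m))\}=\mathbf 1_{\varphi(e_t(\bar m))}.
\end{equation}
Integrating over $t$ gives $\mu*\mu=\mu$.

Finally, let $x'$ be the variables corresponding to some $a_\lambda$, and take $\varphi=\psi(x',a_{\lambda'})$, where $\lambda'$ has first coordinate $1/2$. Then $\mu(\varphi)=1/2$. The nonnegative continuous function $z\mapsto\mu_z(\varphi)(1-\mu_z(\varphi))$ equals $1/4$ on $P_\mu$. By \eqref{eq:zero-one}, its $\mu$-integral is zero. Hence $\mu(P_\mu)=0$.
\end{proof}

\end{document}
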